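\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{maintheo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\title{Asymptotic Euler-Maclaurin formula over arbitrary convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
By theorems of Tate and Berline-Vergne, Riemann sums over a polytope with rational facet normals have a complete local asymptotic expansion. We remove the rationality assumption. To every convex polytope $P$ of dimension $m$ we attach a critical order $\kappa(P)$. For each $\kappa<\kappa(P)$ we prove a local Euler-Maclaurin formula with bounded coefficients and remainder $O(t^{-\kappa})$, uniformly over translations of the lattice. For $\kappa>\kappa(P)$ no such formula exists. The critical order is infinite when the normals are rational and lies in $[1,m]$ otherwise. It is bounded below by a Diophantine exponent of the flags of faces, with equality for simple polytopes. For algebraic normals this exponent is the value of a rational linear program.
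\end{abstract}

\section{Introduction}

This paper is concerned with the behavior, as the real parameter $t$ tends to infinity, of the Riemann sums
\begin{equation}\label{RS}
R_t(P,u;\varphi):=\frac1{t^m}\sum_{\gamma\in(\Lambda+u)\cap tP}\varphi(\gamma/t).
\end{equation}
Here $\Lambda$ is a lattice of covolume one in a Euclidean space $X$ of dimension $m\ge2$, $u\in X$, $\varphi$ is smooth, and $P$ is any convex polytope with non-empty interior. A facet is \emph{rational} if it has a normal vector in the dual lattice $\Lambda^*$, and $P$ is \emph{semi-rational} if all its facets are rational. For lattice polytopes, $u=0$ and integral $t$, Tate \cite[Theorem 1]{T} expanded \eqref{RS} to all orders. Each term is a sum of integrals, over the faces, of normal derivatives of $\varphi$. Berline-Vergne \cite{BV2} extended this to semi-rational $P$ and real $t$. We determine how far such an expansion goes for every other polytope.

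For a face $f$, let $x_f$ be a point of $f$, $L(f)$ the linear subspace parallel to $f$, and $\overline L(f)$ the smallest subspace that contains $L(f)$ and is spanned by vectors of $\Lambda$. The tangent cone $C_f$ is generated by $P-x$, where $x$ is in the relative interior of $f$. If $e$ is an edge with unit direction $v$, then $C_e=\R v+C_e'$ with a pointed cone $C'_e\subset v^\perp$. Fix a closed ball $U$ in the interior of the dual cone of $C'_e$ in $v^\perp$, and put
\[
I_e(\zeta)=\int_{C'_e}\ee^{-\zeta\cdot y}\,dy,\qquad
\omega_e(\xi)=\max_{\lambda\in U}|I_e(\lambda+2\pi i\xi)|,
\]
\[
Z_e(t)=\sum_{k\in\Lambda^*,\ |k|\le t^m,\ t|k\cdot v|\le1}t|k\cdot v|\,\omega_e(tk).
\]
The function $I_e$ is rational. We define the \emph{critical order} by
\[
\kappa(P)=\sup\{\kappa\,;\,Z_e(t)=O(t^{-\kappa})\text{ for every edge }e\}.
\]

\begin{maintheo}\label{A}
Let $P$ be any convex polytope of dimension $m$.
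\begin{enumerate}
\item For each face $f$ and integer $n$ with $\codim f\le n<\kappa(P)$ there is a homogeneous constant coefficient operator $D_n(C_f,u)$ of order $n-\codim f$, made of derivatives normal to $f$, with the following properties. It depends only on $C_f$ and $u$. Its coefficients are bounded Borel functions of $u$, invariant under $\Lambda+\overline L(f)$. For each $\kappa<\kappa(P)$ there is $M$ such that
\begin{equation}\label{EM}
R_t(P,u;\varphi)=\sum_{0\le n<\kappa}t^{-n}\sum_{\codim f\le n}\int_fD_n(C_f,u-tx_f)\varphi+O(t^{-\kappa}\|\varphi\|_{C^M})
\end{equation}
uniformly in $t\ge1$, $u\in X$ and $\varphi\in C_0^\infty(X)$.
\item If $\kappa>\kappa(P)$, there is $\varphi\in C_0^\infty(X)$ such that $\int_fD\varphi=0$ for every face $f$ and every constant coefficient operator $D$, while $\sup_u|R_t(P,u;\varphi)|$ is not $O(t^{-\kappa})$.
\item If $P$ is semi-rational, then $\kappa(P)=\infty$. Otherwise $1\le\kappa(P)\le m$.
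\end{enumerate}
\end{maintheo}

By (2), the range of $\kappa$ in \eqref{EM} cannot be enlarged past $\kappa(P)$, even with operators depending on $t$ and $u$ in an arbitrary way. For $\varphi=1$ on $P$ only the operators of order zero survive. We then get, with bounded functions $\alpha_f$,
\begin{equation}\label{count}
\sharp\,(\Lambda+u)\cap tP=\sum_{\dim f>m-\kappa}\alpha_f(u-tx_f)\vol(f)\,t^{\dim f}+O(t^{m-\kappa}).
\end{equation}

The critical order can be read from a Diophantine inequality. Write $\xi_f$ for the orthogonal projection of $\xi$ onto $L(f)$. A \emph{flag} is a chain of faces $f_1\subset\dots\subset f_m=P$ with $\dim f_i=i$. Let $\kappa_*(P)$ be the supremum of the $\kappa$ for which there is $c>0$ such that, for all flags, all $j$ and all $k\in\Lambda^*$,
\begin{equation}\tag{${\rm D}_\kappa$}
0<|k_{f_j}|\le1\quad\Longrightarrow\quad|k_{f_j}|^{\kappa-m+j}\,|k_{f_{j+1}}|\cdots|k_{f_m}|\ge c .
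\end{equation}

\begin{maintheo}\label{B}
We always have $\kappa(P)\ge\kappa_*(P)$. Equality holds if each edge lies on exactly $m-1$ facets. In particular it holds for simple polytopes, and for all polytopes when $m\le3$.
\end{maintheo}

Call $P$ \emph{algebraic} if each facet has a normal vector with algebraic coordinates in a basis of $\Lambda^*$. In this case we compute $\kappa_*(P)$ by linear programming (Theorem \ref{LP}). Unless $P$ is semi-rational, it is a rational number in $[2,m]$. For $m=3$ this gives a complete classification (Corollary \ref{three}).

Let us compare these statements with earlier ones. An asymptotic formula for simple lattice polytopes, in terms of Todd operators, is due to Guillemin-Sternberg \cite{GS}. The operators in Tate's theorem are the homogeneous parts of those in the exact formula of \cite{BV1}. Translated lattices and functions of finite smoothness are treated in \cite{BCG} for integer polytopes. All of this requires rational facets. For semi-rational $P$, Theorem \ref{A} only gives another proof of a known expansion.

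For irrational facets, the results known to us concern $\varphi=1$. They begin with the work of Hardy-Littlewood \cite{HL} on right triangles; see \cite{AG} for recent results on polygons. Randol \cite{R} and Skriganov \cite{S1} estimated the difference between the number of lattice points and the volume for classes of algebraic polytopes, and \cite{S1} bounds it by a power of $\log t$ for almost all lattices. In higher dimensions, terms beyond the volume were found for right-angled simplices and cross-polytopes by Spencer \cite{Sp}, Borda \cite{Bo} and Skriganov \cite{S2}. The last paper obtains a sharp exponent for such simplices under a multiplicative Diophantine condition. We recover that exponent, with a smooth weight, in Subsection \ref{simplex}. We are not aware of an earlier Euler-Maclaurin expansion for general irrational polytopes, or of a determination of its optimal order.

The optimality proved here concerns the exponent and the supremum over $u$. We say nothing about the endpoint $\kappa=\kappa(P)$, we do not recover the logarithmic bounds known in special cases, and we do not optimize $M$. Whether $\kappa(P)=\kappa_*(P)$ for all non-simple polytopes is left open.

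The main idea is that the whole expansion follows, by scaling, from one estimate for derivatives along the edges. This replaces the subdivision into unimodular cones, which is not available for irrational cones. The use of flags to bound Fourier transforms of polytopes comes from \cite{R,S1}. The condition in Theorem \ref{LP} is modeled on the semistability condition of Faltings-W\"ustholz \cite{FW}.

The reduction to edges is carried out in Section \ref{cones}. In Section \ref{fourier} we show that $\kappa(P)$ is the exact order in the edge estimate. Section \ref{boxes} contains the geometry of numbers needed for Theorem \ref{B}. The theorems are proved in Section \ref{results}, which ends with explicit computations.

\section{Asymptotic Euler-Maclaurin formula over cones}\label{cones}

In this section we derive the expansion for all tangent cones from an estimate on the cones $C_e$.

\subsection{Notation}

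Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $P$, $\Lambda$, the exponents involved and a bounded set containing the supports of the test functions. They never depend on $t$, $u$ or $k$. We put $\hat\varphi(\xi)=\int\varphi(x)\ee^{-2\pi i\xi\cdot x}dx$. Faces carry their Euclidean measure, and $P$ counts as a face. The faces of $C_f$ correspond to the faces $g\supset f$ of $P$ and are denoted by $C_f(g)$.

For a family of linear functionals, $H_{t,u}(\varphi)=O_\kappa$ means the following. For each bounded set there is $M$ such that $|H_{t,u}(\varphi)|\lesssim t^{-\kappa}\|\varphi\|_{C^M}$ for all $t\ge1$, all $u$, and all smooth $\varphi$ supported in that set.

We use \eqref{RS} for cones as well. The functionals $H_{t,u}=R_t(C_f,u;\cdot)$ satisfy
\begin{equation}\label{sym}
H_{st,u}(\varphi)=s^{-m}H_{t,u}(\varphi(\cdot/s)),\qquad
H_{t,u}(\varphi(\cdot+x))=H_{t,u+tx}(\varphi)
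\end{equation}
for $s>0$ and $x\in L(f)$. If $\varphi$ is supported near a point $x_0$ in the relative interior of $f$, then
\begin{equation}\label{loc}
R_t(P,u;\varphi)=R_t(C_f,u-tx_0;\varphi(x_0+\cdot)).
\end{equation}

\subsection{Reduction to the edges}

Consider the condition
\begin{equation}\tag{${\rm E}_\kappa$}
R_t(C_e,u;\nabla_v\varphi)=O_\kappa\quad\text{for every edge $e$, with direction $v$.}
\end{equation}

\begin{prop}\label{red}
Assume $({\rm E}_\kappa)$, where $\kappa>0$ is not an integer. There are homogeneous operators $D_n(C_f,u)$ of order $n-\codim f$, normal to $f$, whose coefficients are bounded Borel functions invariant under $\Lambda+L(f)$, such that for every face $f$
\begin{equation}\label{EMc}
R_t(C_f,u;\varphi)=\sum_{g\supset f}\ \sum_{\codim g\le n<\kappa}t^{-n}\int_{C_f(g)}D_n(C_g,u)\varphi+O_\kappa .
\end{equation}
\end{prop}

\begin{proof}
We use induction on $c=\codim f$. For $c=0$ this is Poisson's formula, with $D_0=1$ and $D_n=0$ for $n\ge1$. Let $c\ge1$ and $L=L(f)$, and write points as $x+y$ with $x\in L$, $y\in L^\perp$. Let $E_{t,u}(\varphi)$ be the left side of \eqref{EMc} minus the terms with $g\ne f$, which are already defined. Then $E_{t,u}$ satisfies \eqref{sym}, and $|E_{1,u}(\varphi)|\lesssim\|\varphi\|_{C^M}$ for some $M$.

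\emph{Step 1: $E_{t,u}(\nabla_v\varphi)=O_\kappa$ for $v\in L$.}
We may assume that $v$ is the direction of an edge $e\subset f$, since these directions span $L$. The face integrals of $\nabla_v\varphi$ vanish. Choose $x_1$ so deep in the relative interior of $C_e(f)$ that $C_e-x_1$ and $C_f$ agree on the given bounded set. Then
\[
R_t(C_f,u;\nabla_v\varphi)=R_t(C_e,u+tx_1;\nabla_v\varphi(\cdot-x_1)),
\]
and $({\rm E}_\kappa)$ applies.

\emph{Step 2.} Let $q$ be the least integer $\ge0$ with $c+q>\kappa$. \emph{If $\partial_y^\alpha\varphi=0$ on $L$ for all $|\alpha|<q$, then $E_{t,u}(\varphi)=O_\kappa$.}

Near a point outside $L$, the cone $C_f$ is empty or agrees with some $C_g$, $g\supsetneq f$. By induction and a partition of unity, $E_{t,u}(\psi)=O_\kappa$ for $\psi$ supported in a fixed compact set disjoint from $L$.

Now take a dyadic partition of unity in $y$ with scales $r=2^j/t\lesssim1$, $j\ge0$. The piece of scale $r$ lives on $r/2\le|y|\le2r$ if $j\ge1$, and on $|y|\le2r$ if $j=0$. Cut it in the variable $x$ into $O(r^{c-m})$ pieces of size $r$. Each resulting piece of $\varphi$ has the form $\psi((\cdot-x_0)/r)$, where $x_0\in L$, $\psi$ has support in a fixed ball, and $\|\psi\|_{C^M}\lesssim r^q\|\varphi\|_{C^{M+q}}$ by Taylor's formula. By \eqref{sym} it contributes
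\[
r^mE_{rt,u-tx_0}(\psi)=O\big(r^{m+q}(rt)^{-\kappa}\|\varphi\|_{C^{M+q}}\big).
\]
For $j\ge1$ this follows from the previous paragraph, and for $j=0$ from $rt=1$. The total is $\lesssim t^{-\kappa}\|\varphi\|_{C^{M+q}}\sum_rr^{c+q-\kappa}$, and the last sum is bounded.

\emph{Step 3.} If $q=0$ we are done. Otherwise fix $\chi\in C_0^\infty(L)$ with integral one, and $h_\alpha\in C_0^\infty(L^\perp)$ equal to $y^\alpha/\alpha!$ near $0$. Put $\varphi_\alpha=\partial_y^\alpha\varphi|_L$. Step 2 applies to $\varphi-\sum_{|\alpha|<q}\varphi_\alpha(x)h_\alpha(y)$. The function $\varphi_\alpha-(\int\varphi_\alpha)\chi$ has integral zero on $L$. It is therefore the divergence of a compactly supported vector field with controlled $C^M$ norm, obtained by integrating one variable at a time. (If $L=0$, the function is zero.) By Step 1,
\begin{equation}\label{bal}
E_{t,u}(\varphi)=\sum_{|\alpha|<q}b_\alpha(t,u)\int_L\partial_y^\alpha\varphi+O_\kappa,\qquad b_\alpha(t,u):=E_{t,u}(\chi h_\alpha).
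\end{equation}
Put $n=c+|\alpha|$, so that $n<\kappa$. Apply \eqref{bal} to $(\chi h_\alpha)(\cdot/s)$ and use \eqref{sym}. This gives
\[
b_\alpha(st,u)=s^{-n}b_\alpha(t,u)+O(t^{-\kappa})\qquad(1\le s\le2).
\]
Hence $t^nb_\alpha(t,u)$ converges uniformly to a bounded, $\Lambda$-periodic Borel function $a_\alpha(u)$, with error $O(t^{n-\kappa})$. For fixed $x\in L$, applying \eqref{bal} to $(\chi h_\alpha)(\cdot+x/t)$ gives $b_\alpha(t,u+x)=b_\alpha(t,u)+O(t^{-\kappa})$. Thus $a_\alpha(u+x)=a_\alpha(u)$. Now \eqref{EMc} holds with $D_n(C_f,u)=\sum_{|\alpha|=n-c}a_\alpha(u)\partial_y^\alpha$.
\end{proof}

\noindent\emph{Remark.} A sum of face integrals of normal operators vanishes for all $\varphi$ only if every operator is zero. To see this, test near a relative interior point of a maximal face whose operator is not zero. So the operators in \eqref{EMc} are unique, independent of $\kappa$, and determined by $C_f$ and $u$.

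\section{Fourier analysis along an edge}\label{fourier}

In this section we show that $({\rm E}_\kappa)$ holds below $\kappa(P)$ and fails above it. Fix an edge $e$ with unit direction $v$. The $k$-th Fourier coefficient of the periodic function $u\mapsto R_t(C_e,u;\varphi)$ is $\int_{C_e}\varphi(x)\ee^{-2\pi itk\cdot x}dx$.

\subsection{The function $\omega_e$}

Let $\W$ be the set of unit generators of the extreme rays of $C'_e$. Triangulating $C'_e$ without new rays, we get $I_e(\zeta)=p(\zeta)/\prod_{w\in\W}(\zeta\cdot w)$, with $p$ a homogeneous polynomial of some degree $d$. Therefore
\begin{equation}\label{om}
\omega_e(\xi)\asymp\|p(\cdot+2\pi i\xi)\|\prod_{w\in\W}(1+|\xi\cdot w|)^{-1}
\end{equation}
for any norm on the polynomials of degree at most $d$ on $v^\perp$. Clearly $\omega_e\lesssim1$. From \eqref{om} and the identity $p(\lambda+2\pi is\xi)=s^dp(\lambda/s+2\pi i\xi)$ we obtain
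\begin{equation}\label{temp}
\omega_e(\xi+\eta)\lesssim(1+|\eta|)^{d+\sharp\W}\omega_e(\xi),\qquad\omega_e(s\xi)\lesssim s^d\omega_e(\xi)\quad(s\ge1).
\end{equation}
Fix $\lambda\in U$ and put $\psi(x)=\ee^{\lambda\cdot x}\varphi(x)$. Fourier inversion gives
\[
\int_{C_e}\varphi\,\ee^{-2\pi i\xi\cdot x}dx=\int_{v^\perp}\hat\psi((\xi\cdot v)v+\eta)\,I_e(\lambda+2\pi i(\xi-\eta))\,d\eta .
\]
So for each $N$ there is $M$ such that
\begin{equation}\label{FT}
\Big|\int_{C_e}\varphi\,\ee^{-2\pi i\xi\cdot x}dx\Big|\lesssim\|\varphi\|_{C^M}(1+|\xi\cdot v|)^{-N}\omega_e(\xi).
\end{equation}

\subsection{The upper bound}

If $P$ is semi-rational, each edge is parallel to a vector of $\Lambda$. The non-zero values of $|k\cdot v|$ are then bounded below, $Z_e(t)=0$ for large $t$, and $\kappa(P)=\infty$. In the other case we need to control the lattice points close to an irrational facet (compare \cite[Lemma 9]{Bo}).

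\begin{lem}\label{slab}
If $P$ has an irrational facet $F$, then $\kappa(P)\le m$. Moreover, let $\kappa<\kappa(P)$. Then a set of diameter $O(t)$ within distance $t^{1-m}$ of a hyperplane parallel to $F$ contains $O(t^{m-\kappa})$ points of $\Lambda+u$.
\end{lem}

\begin{proof}
Let $e\subset F$ and $|\xi_F|\le1$. Apply \eqref{FT} to $\ee^{2\pi i\xi_F\cdot x}$ times a fixed bump function centered at a relative interior point of $C_e(F)$. Integration by parts in the normal direction shows that the left side is $\asymp|\xi|^{-1}$ for large $|\xi|$. Thus $\omega_e(\xi)\gtrsim|\xi|^{-1}$.

For $0\ne k\in\Lambda^*$ we have $k_F\ne0$, and some edge of $F$ satisfies $|k\cdot v|\gtrsim|k_F|$. If $\tau=1/|k_F|$ is large and $|k|\le\tau^m$, it follows that
\begin{equation}\label{low}
\max_eZ_e(\tau)\gtrsim(\tau|k|)^{-1}.
\end{equation}
By Minkowski's theorem there are $k$ with $\tau$ arbitrarily large and $|k|\lesssim\tau^{m-1}$. Hence $\kappa(P)\le m$.

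The second claim is trivial for $\kappa\le1$, so let $1<\kappa<\kappa(P)$. By \eqref{low}, $|k|\gtrsim|k_F|^{1-\kappa}$ whenever $k\ne0$ and $|k_F|$ is small. So, for a small $c>0$ and large $t$, the region $|\xi_F|\le1/t$, $|\xi|\le ct^{\kappa-1}$ contains no non-zero point of $\Lambda^*$. Our set lies in a box of size $O(t)$ along $F$ and $O(t^{1-\kappa})$ across $F$. By rescaling a fixed function, we find a Schwartz function $\ge0$ that is $\ge1$ on this box, has integral $O(t^{m-\kappa})$, and has its Fourier transform supported in that region. Poisson's formula finishes the proof.
\end{proof}

\begin{prop}\label{up}
The condition $({\rm E}_\kappa)$ holds for $0<\kappa<\kappa(P)$.
\end{prop}

\begin{proof}
Put $h=t^{-\kappa}$ if $P$ is semi-rational and $h=t^{1-m}$ if not. In both cases $h\le1$ and $h/t\le t^{-\kappa}$. Let $G(u)=R_t(C_e,u;\nabla_v\varphi)$.

Let $\nu_F\in\Lambda^*$ be inward normals of the rational facets $F\supset e$. Divide $X$ into the cells on which all the integers $\lfloor\nu_F\cdot u\rfloor$ are constant. The cells are convex and are permuted by $\Lambda$, and finitely many of them meet a bounded set. Each has interior points, as one sees by moving slightly in a direction interior to $C_e$. Hence there is $c>0$ such that, for every $u$, the cell of $u$ contains a ball of radius $ch$ lying within distance $h$ of $u$. For $u'$ in this ball and $\gamma\in\Lambda$, the points $\gamma+u$ and $\gamma+u'$ satisfy the same rational facet inequalities. By Lemma \ref{slab},
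\[
|G(u)-G(u')|\lesssim t^{-\kappa}\|\varphi\|_{C^2}.
\]
Average over $u'$ with a smooth weight and expand in a Fourier series. By \eqref{FT}, it remains to bound
\[
\sum_{k\in\Lambda^*}t|k\cdot v|\,(1+t|k\cdot v|)^{-N}\omega_e(tk)\,(1+h|k|)^{-N}
\]
for some $N$ of our choice.

Let $s=t^\varepsilon$ with $0<\varepsilon\le1/(2m)$. If $N$ is large in terms of $\varepsilon$ and $\kappa$, the terms with $h|k|>t^{1/2}$ or $t|k\cdot v|>s$ contribute $O(t^{-\kappa})$. In the semi-rational case the other terms vanish for large $t$. In the remaining case they satisfy $|k|\le t^{m-1/2}\le(t/s)^m$ and $(t/s)|k\cdot v|\le1$. By \eqref{temp} their sum is $\lesssim s^{d+1}Z_e(t/s)$. This is $O(t^{-\kappa})$ for small $\varepsilon$, because $\kappa<\kappa(P)$.
\end{proof}

\subsection{The lower bound}

The next proposition shows that cancellation in the Fourier series can gain only logarithms.

\begin{prop}\label{down}
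Suppose that $\sup_u|R_t(C_e,u;\nabla_v\varphi)|=O(t^{-\kappa})$ for each smooth $\varphi$ supported in some fixed closed ball about $0$. Then $Z_e(t)\lesssim t^{-\kappa}(\log2t)^{\sharp\W}$.
\end{prop}

\begin{proof}
By the Banach-Steinhaus theorem the implied constant is $O(\|\varphi\|_{C^M})$ for some $M$. A dyadic decomposition and \eqref{sym} then extend the hypothesis to all Schwartz functions.

Take $g$ on $\R$ with $\hat g\in C_0^\infty$ and $\hat g=1$ on $[-2d-5,2d+5]$. For $\lambda\in U$, choose a Schwartz function equal to $g(x\cdot v)\ee^{-\lambda\cdot x}$ on $C_e$. We obtain a periodic function of $u$, bounded by $O(t^{-\kappa})$, with Fourier coefficients
\[
\frac{q(k)\,\hat g(tk\cdot v)}{\prod_w(\lambda\cdot w+2\pi itk\cdot w)},\qquad q(k):=2\pi it(k\cdot v)\,p(\lambda+2\pi itk).
\]
Let $\rho_w\ge1$ $(w\in\W)$ be powers of two. The multiplier
\[
\hat g(tk\cdot w/\rho_w)\,(\lambda\cdot w+2\pi itk\cdot w)/\rho_w
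\]
is the Fourier transform of a measure of total variation $O(1)$ on $\R w$. Convolving with all these measures, we get a periodic function $G$ with $\|G\|_\infty\lesssim t^{-\kappa}$ and
\[
\hat G(k)=\frac{q(k)}{\prod_w\rho_w}\quad\text{if }\ t|k\cdot v|\le2d+5\ \text{ and }\ t|k\cdot w|\le(2d+5)\rho_w\ \ (w\in\W).
\]
Let $A$ be the finite set of $k\in\Lambda^*$ with $t|k\cdot v|\le1$ and $t|k\cdot w|\le\rho_w$ for all $w$. Since $\deg q\le d+1$, for $k,a,a'\in A$ we have
\[
\hat G(k)=\sum_{j=1}^{d+2}(-1)^{j-1}\binom{d+2}j\hat G(k+j(a-a')).
\]
On the other hand, for $j\ge1$,
\[
\Big|\sum_{a,a'\in A}\hat G(k+j(a-a'))\Big|\le\|G\|_\infty\int_{X/\Lambda}\Big|\sum_{a\in A}\ee^{2\pi ija\cdot u}\Big|^2du=\|G\|_\infty\,\sharp A .
\]
Thus $|\hat G(k)|\lesssim t^{-\kappa}/\sharp A$ on $A$, and $\sum_{k\in A}|q(k)|/\prod_w\rho_w\lesssim t^{-\kappa}$.

Sum this over a finite set of $\lambda\in U$ on which no non-zero polynomial of degree at most $d$ vanishes. Each $k$ occurring in $Z_e(t)$ lies in a set $A$ with $\rho_w\asymp1+t|k\cdot w|\lesssim t^{m+1}$. There are $O((\log2t)^{\sharp\W})$ such choices of $(\rho_w)$, so \eqref{om} gives the assertion.
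\end{proof}

\section{Lattice points in boxes attached to flags}\label{boxes}

The condition $({\rm D}_\kappa)$ concerns one lattice vector at a time. In this section we show that it also controls their number. For a flag and $\delta>0$, put
\[
\Pi_\delta(k)=\prod_{i=1}^m\frac\delta{\max(\delta,|k_{f_i}|)} .
\]
Then $({\rm D}_\kappa)$ says that $\Pi_\delta(k)\lesssim\delta^\kappa$ when $\delta=|k_{f_j}|\in(0,1]$. Between consecutive numbers $|k_{f_i}|$, the function $\delta^{-\kappa}\Pi_\delta(k)$ is a monomial in $\delta$, and $\Pi_1\le1$. So $({\rm D}_\kappa)$ is equivalent to
\begin{equation}\label{Dp}
\Pi_\delta(k)\lesssim\delta^\kappa\quad\text{whenever $0<|k_{f_j}|\le\delta\le1$ for some $j$.}
\end{equation}
Note that $({\rm D}_1)$ always holds.

A subspace $V$ will be called \emph{rational} if it is spanned by $\Gamma=V\cap\Lambda^*$. For a symmetric convex body $K$ in $V$, put $\Delta(K)=\vol K/\operatorname{covol}\Gamma$. For a linear form $\gamma$ on $V$, put $\|\gamma\|_K=\max_K|\gamma|$. Let $\Gamma^*$ be the lattice of forms that are integral on $\Gamma$. We use the following classical facts, in which the constants depend only on $m$ (see \cite{GL}).
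\begin{itemize}
\item $\Delta(K)\lesssim\sharp(K\cap\Gamma)$, and the reverse inequality holds if $K\cap\Gamma$ spans $V$.
\item (Mahler) If $\|\gamma\|_K\ge m!$ for all $0\ne\gamma\in\Gamma^*$, then $K\cap\Gamma$ spans $V$.
\item (Brunn) Among parallel hyperplane sections of $K$, the central one has the largest volume.
\end{itemize}

A \emph{box} is given by a flag and powers of two $\delta=\rho_1\le\dots\le\rho_m$ with $\delta\le1$:
\[
B=\{\xi\,;\,|\xi_{f_i}|\le\rho_i,\ 1\le i\le m\},\qquad|B|:=\rho_1\cdots\rho_m .
\]
Its \emph{base} $\beta$ is the largest $f_j$ with $\rho_j=\delta$. Its \emph{height} is the sum over $i$ of the number of distinct values $\rho_l<\rho_i$.

\begin{prop}\label{box}
Assume $({\rm D}_\kappa)$ with $\kappa\ge1$. If a box $B$ contains $k\in\Lambda^*$ with $|k_\beta|\ge\delta/2$, then $\sharp(B\cap\Lambda^*)\lesssim\delta^{\kappa-m}|B|$.
\end{prop}

\begin{proof}
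Let $K$ be a symmetric convex body in a rational subspace $V\neq0$, with $K\subset B$. Call $(K,B)$ \emph{$c$-good} if
\[
\text{(a) }\|\gamma\|_K\ge c\text{ for all }0\ne\gamma\in\Gamma^*,\qquad\text{(b) }|\xi_\beta|\ge c\delta\text{ for some }\xi\in K .
\]
We shall prove that every $c$-good pair satisfies
\begin{equation}\label{good}
\Delta(K)\lesssim_c\delta^{\kappa-m}|B| .
\end{equation}
The proposition follows by taking for $V$ the span of $B\cap\Lambda^*$, with $K=V\cap B$ and $c=1/2$.

We use induction on $\dim V$ and, for fixed dimension, on the height. Both are bounded in terms of $m$, so $c$ may be decreased at each step. We may enlarge $K$ to $V\cap B$. If $\delta\gtrsim_c1$, then $\Delta(K)\lesssim\sharp(B\cap\Lambda^*)\lesssim_c|B|$. So let $\delta$ be small in terms of $c$. By (a) and Mahler's theorem, $\rho_m\gtrsim_c1$, and hence $\rho_m>\delta$.

\emph{The case $\dim V=1$.} Write $\Gamma=\Z k$ and $K=[-\mu,\mu]k$. Then $\Delta(K)=2\mu$ and $\mu\ge c$. The number $\delta'=|k_\beta|$ lies in $[c\delta/\mu,\delta/\mu]$, and $|k_{f_i}|\le\rho_i/\mu$. Therefore
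\[
\delta^m/|B|\lesssim_c\Pi_{\delta'}(k)\lesssim(\delta/\mu)^\kappa\lesssim_c\delta^\kappa/\mu ,
\]
which is \eqref{good}. From now on, $\dim V\ge2$.

\emph{Choice of a direction.} Suppose that $\rho_a<\rho_{a+1}$, and let $b$ be the last index with $\rho_b=\rho_{a+1}$. Changing the faces strictly between $f_a$ and $f_b$ does not change $B$. Thus any face $g$ of dimension $a+1$ between them may serve as $f_{a+1}$. Call a unit vector $w\in L(g)\cap L(f_a)^\perp$ a \emph{cutting direction}. For given $a$, these vectors span $L(f_b)\cap L(f_a)^\perp$. We claim that there are a cutting direction $w$ and a constant $c_1=c_1(c)\in(0,1]$ such that
\begin{equation}\label{xi0}
|\xi^0_\beta|\ge c_1\delta\quad\text{for some }\xi^0\in K\cap w^\perp .
\end{equation}
Take $\xi$ as in (b), and take $\eta\in V$ on the boundary of $B$ with $\eta\cdot\xi_\beta=0$. Then $|\eta_{f_b}|=\rho_b$ for some index $b$ that is last among those with the same value of $\rho$.

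If $\rho_b>\delta$, let $a$ be the last index with $\rho_a<\rho_b$. Since $\rho_a\le\rho_b/2$, some cutting direction satisfies $|\eta\cdot w|\gtrsim\rho_b\ge|\xi\cdot w|$. A fixed multiple of $\xi-(\xi\cdot w)(\eta\cdot w)^{-1}\eta$ then serves as $\xi^0$.

If $\rho_b=\delta$, then $\xi_\beta$ and $\eta_\beta$ are orthogonal and have length at least $c\delta$ and $\delta$, respectively. Take any cutting direction $w$, and take $\xi^0=x\xi+y\eta\in w^\perp$ with $|x|+|y|=1$. This proves \eqref{xi0}. We adjust the flag so that $f_{a+1}=g$.

\emph{Shrinking.} For $\tau_0:=\rho_a/\rho_{a+1}\le\tau\le1$, let $K^\tau$ be the convex hull of $K\cap w^\perp$ and $\tau K$. Let $B^\tau$ be the box obtained by replacing $\rho_{a+1}$ with the least power of two $\ge\tau\rho_{a+1}$. Then $K^\tau\subset B^\tau$, $|B^\tau|\le2\tau|B|$, and the base of $B^\tau$ contains $\beta$. Either $K^\tau=K$, or $K^\tau$ contains a double cone over the central section $K\cap w^\perp$ whose width is $\tau$ times that of $K$. So $\vol K^\tau\gtrsim\tau\vol K$, and
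\begin{equation}\label{mono}
\Delta(K)/|B|\lesssim\Delta(K^\tau)/|B^\tau|,\qquad\|\gamma\|_{K^\tau}=\max(\|\gamma\|_{K\cap w^\perp},\tau\|\gamma\|_K).
\end{equation}
Put $c'=cc_1/2$. If $\|\gamma\|_{K^{\tau_0}}\ge c'$ for all $0\ne\gamma\in\Gamma^*$, then $(K^{\tau_0},B^{\tau_0})$ is good by \eqref{xi0}. Its height is smaller, and \eqref{good} follows by induction.

Otherwise, let $\tau$ be the largest number in $[\tau_0,1]$ such that $\|\gamma\|_{K^\tau}\le c'$ for some $0\ne\gamma\in\Gamma^*$. By (a), $\tau<1$. By maximality, every such $\gamma$ satisfies $\tau\|\gamma\|_K=c'$. Fix one. It is a shortest vector of $\Gamma^*$ for the norm $\|\cdot\|_{K^\tau}$, so it is primitive. Also $\tau\le c'/c=c_1/2$.

Put $V'=\ker\gamma$ and $K'=K^\tau\cap V'$. The covolume of $\Gamma\cap V'$ is $|\gamma|\operatorname{covol}\Gamma$, so Brunn's theorem gives $\Delta(K^\tau)\le2c'\Delta(K')$. It remains to check that $(K',B^\tau)$ is good.

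A non-zero integral form on $\Gamma\cap V'$ extends to some $\tilde\gamma\in\Gamma^*\setminus\R\gamma$. By the Hahn-Banach theorem, its norm on $K'$ is $\min_{x\in\R}\|\tilde\gamma+x\gamma\|_{K^\tau}$. Rounding $x$ to an integer shows that this is at least $c'-c'/2$, which gives (a). For (b), choose $\eta\in\tau K$ with $\gamma(\eta)=c'$. Since $|\gamma(\xi^0)|\le c'$, the vector $\xi'=\frac12(\xi^0-\gamma(\xi^0)\eta/c')$ lies in $K'$, and
\[
|\xi'_\beta|\ge\tfrac12(c_1-\tau)\delta\ge c_1\delta/4 .
\]
As $\dim V'<\dim V$, the induction hypothesis and \eqref{mono} give \eqref{good}.
\end{proof}

\section{Results and their proofs}\label{results}

We now assemble the proofs of Theorems \ref{A} and \ref{B}, and then evaluate the critical order in several cases.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{A}]
(2) By Proposition \ref{down}, there are an edge $e$ and a function $\varphi_0$, supported in a ball about $0$ as small as we please, for which $\sup_u|R_t(C_e,u;\nabla_v\varphi_0)|$ is not $O(t^{-\kappa})$. Put $\varphi=\nabla_v\varphi_0(\cdot-x_0)$, with $x_0$ in the relative interior of $e$. Every face meeting its support contains $e$, so all face integrals of derivatives of $\varphi$ vanish. Now use \eqref{loc}.

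(3) Comparing the sum with the integral gives $R_t(C_e,u;\nabla_v\varphi)=O(1/t)$. Hence $\kappa(P)\ge1$ by Proposition \ref{down}. The rest was shown in Section \ref{fourier}.

(1) Since the coefficients will be bounded, we may increase $\kappa$ and assume that it is positive and not an integer. Propositions \ref{up} and \ref{red} give \eqref{EMc}. Then \eqref{EM} follows from \eqref{loc} and a partition of unity, because $x_0-x_g\in L(g)$ for $x_0\in g$.

It remains to prove invariance under $\overline L(f)$, which we do by induction on $\codim f$. Let $x\in\overline L(f)$. By Kronecker's theorem there are $z_j\in\overline L(f)$ with $z_j\to0$ and $z_j\equiv x$ modulo $\Lambda+L(f)$. They are parallel to every rational facet containing $f$. So Lemma \ref{slab} gives, for fixed $\varphi$ and each $t$,
\[
\limsup_{j\to\infty}|R_t(C_f,u+z_j;\varphi)-R_t(C_f,u;\varphi)|\lesssim t^{-\kappa}.
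\]
The operators of the faces $g\supsetneq f$ agree at $u$ and $u+z_j$, by induction. In the notation of \eqref{bal}, we have $a_\alpha(u+z_j)=a_\alpha(u+x)$, and hence $|a_\alpha(u+x)-a_\alpha(u)|\lesssim t^{n-\kappa}$. Let $t\to\infty$.
\end{proof}

\noindent\emph{Remark.} For a lattice polytope take $u=0$, $t\in\Z$ and $x_f\in\Lambda$. Then \eqref{EM} holds to all orders, with the constant operators $D_n(C_f,0)$. By uniqueness they are those of \cite[Theorem 1]{T}, up to the normalization of the measures on the faces. For general $P$, averaging \eqref{EMc} over $u$ shows that $D_n(C_f,\cdot)$ has mean zero for $n\ge1$. It therefore vanishes if $\overline L(f)=X$, for instance when $f$ is an irrational facet.

\begin{proof}[Proof of Theorem \ref{B}]
Let $\zeta=\lambda+2\pi i\xi$ with $\lambda\in U$, and let $g\ne\{0\}$ be a face of $C'_e$. Choose a unit vector $z\in L(g)$ with $|\zeta\cdot z|\gtrsim1+|\xi_g|$. The divergence theorem for the field $z\,\ee^{-\zeta\cdot y}$ gives
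\[
\Big|\int_g\ee^{-\zeta\cdot y}\Big|\lesssim\frac1{1+|\xi_g|}\sum_{g'\text{ facet of }g}\Big|\int_{g'}\ee^{-\zeta\cdot y}\Big| .
\]
Let $\delta$ be the least power of two $\ge1/t$. Iterating, we find that for $t|k\cdot v|\le1$,
\begin{equation}\label{flag}
\omega_e(tk)\lesssim\sum_{\text{flags with }f_1=e}\Pi_\delta(k).
\end{equation}

Assume $({\rm D}_\kappa)$ with $\kappa\ge1$, and fix such a flag. The terms of $Z_e(t)$ with $|k\cdot v|\le t^{-m^2-1-\kappa}$ contribute $O(t^{-\kappa})$. The others fall into $O((\log2t)^m)$ dyadic classes, defined by $\rho_i/2<|k_{f_i}|\le\rho_i$ for all $i$, with $\rho_1\le\delta$. If a class has $N\ge1$ elements, we claim that
\[
\sigma^{-\kappa}N\prod_{i=1}^m\frac\sigma{\max(\sigma,\rho_i)}\lesssim1\qquad(\rho_1\le\sigma\le1).
\]
The left side is piecewise monomial in $\sigma$, so it suffices to check $\sigma=1$ and $\sigma=\rho_j$. The first case is trivial. The second is Proposition \ref{box} for the box with sides $\max(\sigma,\rho_i)$. Taking $\sigma=\delta$ in the claim and using \eqref{flag}, we get $Z_e(t)\lesssim t^{-\kappa}(\log2t)^m$. Thus $\kappa(P)\ge\kappa_*(P)$.

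For the converse, note first that $\kappa_*(P)=\infty$ for semi-rational $P$, since the non-zero numbers $|k_f|$ are then bounded below. So suppose that $\kappa<\kappa(P)\le m$ and that every $C'_e$ is simplicial. Take a flag and $k$ with $\delta=|k_{f_j}|\in(0,1]$, and put $t=1/\delta$. The number $\Pi_\delta(k)$ does not depend on $f_1,\dots,f_{j-1}$. We choose these faces so that $e=f_1$ satisfies $|k\cdot v|\gtrsim\delta$. The polynomial $p$ in \eqref{om} is constant, and we can write $\W=\{w_2,\dots,w_m\}$ with $w_i\in L(f_i)$. Hence
\[
t|k\cdot v|\,\omega_e(tk)\gtrsim\Pi_\delta(k).
\]
If $|k|\le t^m$, this gives $\Pi_\delta(k)\lesssim Z_e(t)\lesssim\delta^\kappa$. Otherwise $\Pi_\delta(k)\le\delta/|k|\le\delta^{m+1}$. So $({\rm D}_\kappa)$ holds.
\end{proof}

\subsection{Algebraic polytopes}

Given a flag and a rational subspace $V$, let $J(V)$ be the set of $i$ such that some $\xi\in V$ has $\xi_{f_{i-1}}=0$ and $\xi_{f_i}\ne0$, where $\xi_{f_0}:=0$. It has $\dim V$ elements, and $J(V')\subset J(V)$ when $V'\subset V$. Call a triple consisting of a flag, a rational $V\ne0$ and real numbers $1\ge a_1\ge\dots\ge a_m$ \emph{admissible} if
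\[
a_{\min J(V)}=1\quad\text{and}\quad\sum_{i\in J(V)\setminus J(V')}a_i\le0\ \text{ for every rational }V'\subset V .
\]

\begin{theorem}\label{LP}
Let $P$ be algebraic and not semi-rational. Then $\kappa_*(P)$ is the minimum of $\sum_{i=1}^m(1-a_i)$ over all admissible triples. It is a rational number in $[2,m]$.
\end{theorem}

\begin{proof}
Call a sequence in a lattice \emph{generic} if each proper subspace spanned by lattice vectors contains only finitely many of its terms. Every sequence of non-zero lattice vectors has a subsequence that is generic in some non-zero sublattice obtained by intersecting with a subspace. Schmidt's subspace theorem \cite[Chapter VI]{Sch} gives the following.

\smallskip
\noindent(S) If $(\gamma_n)$ is generic in $\Z^r$ and $\ell_1,\dots,\ell_r$ are independent linear forms with real algebraic coefficients, then $\prod_i|\ell_i(\gamma_n)|\gtrsim|\gamma_n|^{-\varepsilon}$ for each $\varepsilon>0$ and all large $n$.
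\smallskip

For a flag, choose $w_1,\dots,w_m$ with algebraic coordinates in a basis of $\Lambda$ such that $w_1,\dots,w_i$ span $L(f_i)$. For a rational $V$ and $i\in J(V)$, choose $z_i\in V$ with algebraic coordinates in a basis of $\Lambda^*$, orthogonal to $w_1,\dots,w_{i-1}$ but not to $w_i$. If $V'\subset V$, the $z_i$ with $i\in J(V)\setminus J(V')$ form a basis of $V/V'$.

Let $\kappa>\kappa_*(P)$; note that $\kappa_*(P)\le\kappa(P)\le m$. There are a flag, an index $j$ and vectors $k_n$ such that $\delta_n=|(k_n)_{f_j}|\to0$ and $\Pi_{\delta_n}(k_n)\ge\delta_n^\kappa$. Passing to a subsequence, we may assume that
\[
\max(\delta_n,|(k_n)_{f_i}|)=\delta_n^{a_i+o(1)},\qquad\sum_i(1-a_i)\le\kappa,
\]
and that $(k_n)$ is generic in a rational subspace $V$. Since $\min J(V)\le j$, we have $a_{\min J(V)}=1$. Let $V'\subsetneq V$ be rational. For $i\in J(V)\setminus J(V')$, subtract from $w_i$ an algebraic combination of $w_1,\dots,w_{i-1}$ to obtain a form $\ell_i$ vanishing on $V'$. Evaluating on the $z_i$ shows that these forms are independent on $V/V'$. Also $|\ell_i(k_n)|\lesssim\delta_n^{a_i+o(1)}$ and $|k_n|\le\delta_n^{-\kappa}$. Thus (S), applied in $V/V'$, gives $\sum_{J(V)\setminus J(V')}a_i\le0$. So there is an admissible triple with value at most $\kappa$.

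Conversely, take an admissible triple and $0<\varepsilon<1$. Put
\[
K_\delta=\{\xi\in V\,;\,|\xi_{f_i}|\le\delta^{a_i-\varepsilon},\ 1\le i\le m\}.
\]
We claim that $K_\delta\cap\Lambda^*$ spans $V$ for small $\delta$. If not, Mahler's theorem gives $\delta_n\to0$ and $0\ne\gamma_n\in\Gamma^*$ with $\|\gamma_n\|_{K_{\delta_n}}\lesssim1$. We may assume that $(\gamma_n)$ is generic in the annihilator of a rational $V'\subsetneq V$. A fixed multiple of $\delta^{a_i-\varepsilon}z_i$ lies in $K_\delta$, and $K_\delta$ contains the ball of radius $\delta$ in $V$. Hence
\[
\prod_{i\in J(V)\setminus J(V')}|\gamma_n(z_i)|\lesssim\prod_{i\in J(V)\setminus J(V')}\delta_n^{\varepsilon-a_i}\le\delta_n^\varepsilon,\qquad|\gamma_n|\lesssim\delta_n^{-1},
\]
which contradicts (S). The claim follows. So, with $j=\min J(V)$, there is $k\in K_\delta\cap\Lambda^*$ with $0<|k_{f_j}|\le\delta^{1-\varepsilon}$. It satisfies $\Pi_{\delta^{1-\varepsilon}}(k)\ge\delta^{\sum(1-a_i)}$. By \eqref{Dp}, $(1-\varepsilon)\kappa_*(P)\le\sum(1-a_i)$.

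Finally, only finitely many systems of inequalities occur in the definition of admissibility. The admissible vectors $(a_i)$ therefore form a finite union of rational polyhedra, and the minimum is attained and rational. Taking $V'=0$ shows that $\dim V\ge2$ and $\sum(1-a_i)\ge\dim V$.
\end{proof}

\subsection{Computation in two and three dimensions}

For $m=2$, the condition $({\rm D}_\kappa)$ reads $|k_e|^{\kappa-1}|k|\gtrsim1$ for $0<|k_e|\le1$. Let $\|\cdot\|$ denote the distance to $\Z$. Let $\omega$ be the supremum of the exponents $\sigma$ such that $\|n\theta\|<n^{-\sigma}$ has infinitely many solutions for some irrational slope $\theta$ of $P$, measured in a basis of $\Lambda$. If $P$ has such a slope, Theorem \ref{B} gives $\kappa(P)=1+1/\omega$.

\begin{cor}\label{three}
Let $P$ be an algebraic polytope of dimension three that is not semi-rational. Then $\kappa(P)=2$ if some irrational facet is parallel to a non-zero vector of $\Lambda$, and $\kappa(P)=3$ otherwise. In the second case \eqref{count} holds with remainder $O(t^\varepsilon)$ for every $\varepsilon>0$.
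\end{cor}

\begin{proof}
We use Theorems \ref{B} and \ref{LP}. An admissible triple of value less than $3$ has $\dim V=2$. If $J(V)=\{1,2\}$, then $a_3\le a_2\le-1$ and the value is at least $4$. So $3\in J(V)$, which means that $V$ contains the normal line of $f_2$. This line is not rational, since taking it as $V'$ would give $a_{\min J(V)}\le0$. Thus $f_2$ is irrational and is parallel to the line $V^\perp$, which is spanned by a vector of $\Lambda$.

Conversely, let an irrational facet $f_2$ be parallel to $0\ne\gamma\in\Lambda$. Take $V=\gamma^\perp$ and an edge $f_1\subset f_2$ not parallel to $\gamma$. Then $J(V)=\{1,3\}$, and $J(V')=\{1\}$ for each rational line $V'\subset V$. So $a=(1,1,-1)$ is admissible, with value $2$.
\end{proof}

\subsection{Computation for right-angled simplices}\label{simplex}

Let $\Lambda=\Z^m$ and $S=\{x\,;\,x_i\ge0,\ \sum\theta_ix_i\le1\}$ with all $\theta_i>0$. As in \cite{S2}, assume that for some $\sigma>0$,
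\[
n^{1+\sigma}\prod_{l\ne j}\|n\theta_l/\theta_j\|\gtrsim1\qquad(n\ge1,\ 1\le j\le m).
\]
By Schmidt's theorem this holds for every $\sigma>0$ if the $\theta_i$ are algebraic and linearly independent over $\mathbb Q$.

\begin{cor}
Let $\kappa<m-(m-1)\sigma/(1+\sigma)$. There are distributions $A_n$, independent of $t$, such that for real $t\to\infty$ and smooth $\varphi$,
\[
R_t(S,0;\varphi)=\sum_{0\le n<\kappa}t^{-n}A_n(\varphi)+O(t^{-\kappa}).
\]
\end{cor}

\begin{proof}
Take a flag and $k$ with $\delta=|k_{f_j}|>0$ small. The edge $f_1$ has a non-zero vertex, which we may assume to lie on the first axis. Up to constant factors, the edges at this vertex give the linear forms $k_1$ and $k_l-k_1\theta_l/\theta_1$ $(l\ge2)$. We have $k_1\ne0$, for otherwise these forms would all be integers and $\delta$ would not be small. The product $y=\prod_{l\ge2}\max(\delta,|k_l-k_1\theta_l/\theta_1|)$ satisfies $y\ge\delta^{m-1}$ and $y\gtrsim|k_1|^{-1-\sigma}$. Therefore
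\[
\prod_i\max(\delta,|k_{f_i}|)\gtrsim|k_1|\,y\gtrsim y^{\sigma/(1+\sigma)}\ge\delta^{(m-1)\sigma/(1+\sigma)} .
\]
So $\kappa<\kappa_*(S)\le\kappa(S)$, and \eqref{EM} applies. Vertices do not contribute, since $\kappa<m$. Any other face $f$ either contains $0$, or lies in the slanted facet. In the latter case $\overline L(f)$ is the coordinate subspace spanned by $f$, because the ratios $\theta_l/\theta_j$ are irrational. In both cases $x_f\in\overline L(f)$, so $D_n(C_f,-tx_f)=D_n(C_f,0)$.
\end{proof}

For $\varphi=1$ this is the error exponent of Skriganov \cite{S2}, who also identifies the main term as a multiple Bernoulli polynomial.

\end{document}
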